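\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\parskip=\medskipamount
\newcommand{\lag}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ins}{\mathbin{\lrcorner}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title{A direct proof of Routh reduction\\ for first-order field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Routh reduction theorem of Capriotti and
Garc\'{\i}a-Tora\~no Andr\'es. A change of variables turns the reduced field
theory into the original one coupled to an auxiliary gauge field, and the
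theorem is obtained, together with its converse, by setting this field to zero.
The reconstruction theorem is a consequence. A non-Abelian example clarifies
its hypothesis.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Routh reduction} removes the symmetry of a Lagrangian system after a
value of the momentum has been prescribed. Its distinctive feature, as compared
with \emph{Lagrange-Poincar\'e reduction}, is that the reduced problem is again
of Euler-Lagrange type: the Lagrangian is replaced by the Routhian, and a
gyroscopic force appears. For mechanical systems this has been established by
variational arguments~\cite{MRS}, by means of quasi-velocities~\cite{CM} and
through symplectic reduction~\cite{LCV}. Versions that allow singular
Lagrangians can be found in~\cite{LC,GMY,GU}.

The extension to first-order field theories is due to Capriotti and
Garc\'{\i}a-Tora\~no Andr\'es~\cite{CG}. They allow any configuration bundle,
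any invariant Lagrangian and any closed momentum form. Their proof encodes the
original and the reduced problems in two affine bundles of forms, pulls both
back to a common space and relates them there by a translation. A later
treatment by polysymplectic reduction~\cite{CDGM} covers regular Lagrangians
that do not depend on the base coordinates, with constant momentum. The aim of
this note is to prove the theorem of~\cite{CG}, in its full generality, from the
definition of a critical section. We observe that the Routhian and the force,
taken together, amount to the action
\[
\int_M L(j^1s+A_E)\,\eta-\langle A\wedge\mu\rangle ,
\]
where $s$ is the original field, $A$ is an auxiliary one-form with values in
the Lie algebra and $\mu$ is the momentum. At $A=0$, varying $s$ gives the
original field equations and varying $A$ gives the momentum constraint.

The closest earlier argument is that of Langerock and Castrill\'on
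L\'opez~\cite{LC} for mechanics. The idea of treating the group velocities as
configuration variables, so that the momentum constraint becomes one of the
reduced equations, comes from there. The device of trading the connection term
of the Routhian for a force is older, see~\cite{MRS}. It is also well known that
a Noether current is the derivative of a minimally coupled Lagrangian with
respect to the gauge field~\cite{U}, and that a gauge field can act as a
multiplier for a momentum constraint (see e.g.~\cite[\S2.2]{CHSV}). Our
contribution is the identification of the reduced theory of~\cite{CG} with such
a gauged theory. The proof in~\cite{LC} goes through a reduction of
Lagrange-Poincar\'e type, for which the variations induced on the quotient have
to be worked out. Here that step disappears, also in the mechanical case: the
proof involves no constrained variations, covariant derivatives, curvature
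terms or adapted frames, and the reduced equations need not be computed.

Section~\ref{sec:LFT} fixes the notions of solution and momentum. In
Section~\ref{sec:Routh} we construct the reduced theory, identify it with the
gauged one and deduce the reduction theorem. Section~\ref{sec:rec} deals with
reconstruction, and Section~\ref{sec:ex} with an example. No result
of~\cite{CG} is used. Remarks~\ref{rem:momentum}--\ref{rem:flat} only serve to
check that our definitions agree with those given there.

\paragraph{Notations.} All objects are smooth and repeated indices are summed.
If $A$ is a $\lag$-valued form and $\mu$ is a $\lag^*$-valued form,
$\langle A\wedge\mu\rangle$ is their wedge product, in this order, followed by
the pairing of $\lag$ with $\lag^*$. For a section $s$, a vector field $X$ along
$s$ and a form $\kappa$, we put
$s^*(X\ins\kappa)=\kappa(X,Ts\,\cdot,\dots,Ts\,\cdot)$.

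\section{Lagrangian field theory}\label{sec:LFT}

Let $\pi\colon E\to M$ be a fibre bundle over an $m$-dimensional manifold with
volume form $\eta$. A jet $z\in J^1\pi$ at a point $e\in E$ over $x\in M$ is a
linear map $z\colon T_xM\to T_eE$ with $T\pi\circ z=\mathrm{id}$. For a section
$s$ we have $j^1_xs=T_xs$. Adapted coordinates are denoted by
$(x^i,u^\alpha,u^\alpha_i)$, and $\eta_i=\partial_{x^i}\ins\eta$.

\subsection{Variations and solutions}

A \emph{variation} of a section $s$ is a family of sections $s_t$, with
$s_0=s$, which agree with $s$ outside a fixed compact set. We write $\delta$ for
$d/dt$ at $t=0$. Then $\delta s$ is a compactly supported vertical vector field
along $s$. Every such field comes from a variation: extend it to a compactly
supported vertical field on $E$ and use its flow.

\begin{definition}
A \emph{Lagrangian field theory (LFT)} $(\pi,L\eta,F)$ consists of a bundle
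$\pi$, a function $L$ on $J^1\pi$ and a \emph{force} $F\in\Omega^{m+1}(E)$ that
vanishes whenever three of its arguments are vertical. A section $s$ is a
\emph{solution} if the \emph{first variation}
\begin{equation}\label{eq:first}
\int_M\delta\big(L(j^1s_t)\,\eta\big)+\int_M s^*(\delta s\ins F)
\end{equation}
is zero for every variation of $s$. We omit $F$ when it is zero.
\end{definition}

By the chain rule, \eqref{eq:first} depends only on $\delta s$, and it does so
linearly. Its vanishing is equivalent to the Euler-Lagrange equations with
force of~\cite[\S2]{CG}. For a local section one integrates over its domain,
and nothing else changes in Sections~\ref{sec:LFT} and~\ref{sec:Routh}.

If $\kappa$ is an $m$-form on $E$, Cartan's formula gives
$\delta(s_t^*\kappa)=s^*(\delta s\ins d\kappa)+d\,s^*(\delta s\ins\kappa)$.
Hence, by Stokes' theorem,
\begin{equation}\label{eq:stokes}
\int_M\delta(s_t^*\kappa)=\int_M s^*(\delta s\ins d\kappa).
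\end{equation}

\subsection{Symmetry and momentum}

Let a Lie group $G$ act on $E$ on the left, freely and properly, by maps
$\phi_g$ with $\pi\circ\phi_g=\pi$. We denote by $p\colon E\to E/G$ and
$\overline\pi\colon E/G\to M$ the projections, and by $\xi_E$ the generator of
$\xi\in\lag$. The group acts on jets by $gz=T\phi_g\circ z$, and the LFT
$(\pi,L\eta)$ is \emph{$G$-invariant} if $L(gz)=L(z)$.

Given a jet $z$ at $e\in\pi^{-1}(x)$ and $A\in T_x^*M\otimes\lag$, let $z+A_E$
be the jet $v\mapsto z(v)+(A(v))_E(e)$. The \emph{momentum}
$J(z)\in\Lambda^{m-1}T^*_xM\otimes\lag^*$ is given by
\[
\langle J(z),\xi\rangle
=\frac{\partial L}{\partial u^\alpha_i}(z)\,\xi_E^\alpha(e)\,\eta_i .
\]
Since $dx^j\wedge\eta_i=\delta^j_i\,\eta$, it is characterized by
\begin{equation}\label{eq:J}
\frac{d}{dt}\Big|_{t=0}L(z+tA_E)\,\eta=\langle A\wedge J(z)\rangle
\qquad\text{for all } A\in T_x^*M\otimes\lag .
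\end{equation}
We say that a section $s$ \emph{has momentum} $\mu\in\Omega^{m-1}(M,\lag^*)$ if
$J(j^1s)=\mu$.

\begin{remark}\label{rem:momentum}
In~\cite{CG} the momentum map is defined on a bundle $W\to J^1\pi$ with fibre
coordinates $p^i_\alpha$, which carries the form
$\lambda=L\eta+p^i_\alpha(du^\alpha-u^\alpha_jdx^j)\wedge\eta_i$. It equals
$\xi_W\ins\lambda=p^i_\alpha\xi^\alpha_E\eta_i$. A solution $s$ is represented
by a section $\Gamma$ of $W\to M$ over $s$ with $\Gamma^*(X\ins d\lambda)=0$
for all vertical $X$. The choices $X=\partial/\partial p^i_\alpha$ and
$X=\partial/\partial u^\alpha_i$ show that $\Gamma$ covers $j^1s$ and that
$p^i_\alpha=\partial L/\partial u^\alpha_i$ along it. The prescribed value
$\widehat\mu$ is a closed semibasic form on $W\to M$, whose fibres are there
assumed connected, so it is the pullback of a closed form $\mu$ on $M$. Thus
$\Gamma$ lies in the level set of $\widehat\mu$ exactly when $J(j^1s)=\mu$.
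\end{remark}

\section{Routh reduction}\label{sec:Routh}

We fix a $G$-invariant LFT $(\pi,L\eta)$, a closed form
$\mu\in\Omega^{m-1}(M,\lag^*)$ and a principal connection $\omega$ on
$p\colon E\to E/G$, so that $\omega(\xi_E)=\xi$ and
$\phi_g^*\omega=\Ad_g\omega$. The isotropy group of $\mu$ is the closed subgroup
$G_\mu=\{g\in G:\Ad_g^*\mu_x=\mu_x\text{ for all }x\in M\}$.

\subsection{The Routhian and the force}

Let $\widehat Y=E\times_M(T^*M\otimes\lag)$, with the action
$g(e,a)=(ge,\Ad_ga)$. A section of $\widehat Y\to M$ is a pair $(s,a)$, where
$s$ is a section of $\pi$ and $a\in\Omega^1(M,\lag)$. The quotient
$\widehat Y/G$ is the bundle $\mathrm{Lin}(\overline\pi^*TM,\widetilde\lag)$,
where $\widetilde\lag$ is the adjoint bundle. The reduced configuration bundle
is
\[
Y=E/G_\mu\times_{E/G}\mathrm{Lin}(\overline\pi^*TM,\widetilde\lag)\longrightarrow M .
\]
The map $\Phi\colon\widehat Y\to Y$, $\Phi(e,a)=([e]_{G_\mu},[e,a]_G)$, is a
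principal $G_\mu$-bundle. Indeed, if we write $e=(y,g)$ in a local
trivialization of $p$ and put $b=\Ad_{g^{-1}}a$, it reads
$(y,g,b)\mapsto(y,G_\mu g,b)$. The spaces fit in the commutative diagram
\[
\begin{tikzcd}
\widehat Y\arrow[r,"\Phi"]\arrow[d] & Y\arrow[d] & & \\
E\arrow[r] & E/G_\mu\arrow[r] & E/G\arrow[r,"\overline\pi"] & M .
\end{tikzcd}
\]
The \emph{reduction} of a section $s$ of $\pi$ is the section
$s^{\red}=\Phi(s,s^*\omega)$ of $Y$.

Let $\sigma$ be a local section of $Y$ around $x$, let $\overline\sigma$ be its
projection to $E/G$, and choose $(e,a)$ with $\Phi(e,a)=\sigma(x)$. Since
$(Tp,\omega)\colon T_eE\to T_{p(e)}(E/G)\oplus\lag$ is an isomorphism, there is
exactly one jet $z$ at $e$ with
\begin{equation}\label{eq:z}
Tp\circ z=T_x\overline\sigma,\qquad \omega\circ z=a .
\end{equation}
We define the \emph{Routhian density} on the first jet bundle of $Y$, and an
$m$-form on $E$, by
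\begin{equation}\label{eq:R}
\mathcal R_\mu^{\red}(j^1_x\sigma)=L(z)\,\eta-\langle a\wedge\mu\rangle,
\qquad
\omega_\mu=\langle\omega\wedge\pi^*\mu\rangle .
\end{equation}

\begin{lemma}\label{lem:defined}
The density $\mathcal R_\mu^{\red}$ is well defined. The form $d\omega_\mu$
descends to $E/G_\mu$, and its pullback $\beta_\mu^{\red}$ to $Y$ is a force.
\end{lemma}

\begin{proof}
Another choice of $(e,a)$ replaces $(z,a)$ by $(gz,\Ad_ga)$ with $g\in G_\mu$,
and this changes neither term of $\mathcal R_\mu^{\red}$. Making the choice with
a local section of $\Phi$ shows that $\mathcal R_\mu^{\red}$ is smooth.

The form $\omega_\mu$ is $G_\mu$-invariant, and
$\xi_E\ins\omega_\mu=\pi^*\langle\mu,\xi\rangle$ is closed. For $\xi$ in the Lie
algebra $\lag_\mu$ of $G_\mu$, Cartan's formula therefore gives
$\xi_E\ins d\omega_\mu=0$. Being invariant and horizontal, $d\omega_\mu$
descends to $E/G_\mu$. Finally, $d\omega_\mu=\langle d\omega\wedge\pi^*\mu\rangle$
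vanishes on any three vectors that are vertical over $M$, and $\beta_\mu^{\red}$
inherits this property.
\end{proof}

We call $(Y\to M,\mathcal R_\mu^{\red},\beta_\mu^{\red})$ the \emph{reduced LFT}.

\begin{remark}\label{rem:reduced}
This is the reduced LFT of~\cite[\S3]{CG}. There the density
$z\mapsto L(z)\eta-(-1)^{m-1}\langle\mu\wedge(\omega\circ z)\rangle$ and the form
$d\omega_\mu$ are dropped to $J^1\pi/G_\mu$ and then pulled back by a map
$g_\omega^{-1}\circ q$. By its definition, this map is
$j^1_x\sigma\mapsto[z]_{G_\mu}$ with $z$ as in~\eqref{eq:z}. The sign is
absorbed in the order of the factors in~\eqref{eq:R}. Our $s^{\red}$ is
$f_\omega\circ j^1s$ in the notation of~\cite{CG}.
\end{remark}

\subsection{The gauged field theory}

The \emph{gauged LFT} is the theory on $\widehat Y\to M$, without force, whose
Lagrangian density along a section $(s,A)$ is
\begin{equation}\label{eq:gauged}
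\mathcal L_\mu(s,A)=L(j^1s+A_E)\,\eta-\langle A\wedge\mu\rangle .
\end{equation}
It does not involve the connection, which enters only through the change of
variables in the next statement.

\begin{proposition}\label{prop:gauged}
Let $(s,a)$ be a section of $\widehat Y$ and put $A=a-s^*\omega$. Then
$\sigma=\Phi(s,a)$ solves the reduced LFT if and only if $(s,A)$ solves the
gauged LFT.
\end{proposition}

\begin{proof}
The formula $A_t=a_t-s_t^*\omega$ is a bijection between the variations
$(s_t,a_t)$ of $(s,a)$ and the variations $(s_t,A_t)$ of $(s,A)$. Each of them
gives a variation $\sigma_t=\Phi(s_t,a_t)$ of $\sigma$. Every compactly
supported vertical field along $\sigma$ arises as such a $\delta\sigma$. Indeed,
$\Phi$ is a submersion over $M$, so $T\Phi$ maps the vertical bundle along
$(s,a)$ onto the vertical bundle along $\sigma$, and a surjective morphism of
vector bundles has a right inverse. It is therefore enough to show that the two
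first variations are equal.

The jet $z_t=j^1s_t+(A_t)_E$ satisfies
$Tp\circ z_t=T(p\circ s_t)=T\overline\sigma_t$ and
$\omega\circ z_t=s_t^*\omega+A_t=a_t$, which are the equations~\eqref{eq:z}.
Hence
\[
\mathcal R_\mu^{\red}(j^1\sigma_t)
=L(z_t)\,\eta-\langle (A_t+s_t^*\omega)\wedge\mu\rangle
=\mathcal L_\mu(s_t,A_t)-s_t^*\omega_\mu .
\]
By~\eqref{eq:stokes} and the definition of the force,
\[
\int_M\delta(s_t^*\omega_\mu)=\int_M s^*(\delta s\ins d\omega_\mu)
=\int_M\sigma^*(\delta\sigma\ins\beta_\mu^{\red}).
\]
Combining the two identities, we find
\[
\int_M\delta\,\mathcal R_\mu^{\red}(j^1\sigma_t)
+\int_M\sigma^*(\delta\sigma\ins\beta_\mu^{\red})
=\int_M\delta\,\mathcal L_\mu(s_t,A_t). \qedhere
\]
\end{proof}

\subsection{The reduction theorem}

The ``only if'' part of the following statement is the main theorem
of~\cite{CG} (Theorem~1 there).

\begin{theorem}[Reduction]\label{thm:reduction}
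Let $(\pi\colon E\to M,L\eta)$ be a $G$-invariant LFT, let
$\mu\in\Omega^{m-1}(M,\lag^*)$ be closed and let $\omega$ be a principal
connection on $E\to E/G$. A section $s$ of $\pi$ is a solution with momentum
$\mu$ if and only if $s^{\red}$ is a solution of the reduced LFT
$(Y\to M,\mathcal R_\mu^{\red},\beta_\mu^{\red})$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:gauged}, $s^{\red}=\Phi(s,s^*\omega)$ solves the
reduced LFT if and only if $(s,0)$ solves the gauged LFT. The first variation of
the latter is linear in $(\delta s,\delta A)$, so we may vary $s$ and $A$
separately. Since $\mathcal L_\mu(s_t,0)=L(j^1s_t)\,\eta$, it vanishes for all
variations of $s$ exactly when $s$ solves $(\pi,L\eta)$. By~\eqref{eq:J}, a
variation of $A$ gives
\[
\int_M\big\langle\delta A\wedge\big(J(j^1s)-\mu\big)\big\rangle ,
\]
and this vanishes for all compactly supported $\delta A$ exactly when
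$J(j^1s)=\mu$.
\end{proof}

\section{Reconstruction}\label{sec:rec}

Since Theorem~\ref{thm:reduction} is an equivalence, it only remains to decide
which sections $\sigma$ of $Y$ are of the form $s^{\red}$. As in the
Lagrange-Poincar\'e case~\cite{CR,EGHR}, the obstruction is a flatness
condition. We follow~\cite[\S4]{CG} in assuming that $M$ is simply connected.

The set $P_\sigma=\Phi^{-1}(\sigma(M))\subset\widehat Y$ is a principal
$G_\mu$-bundle over $M$. It carries the $\lag$-valued one-form $\omega^\sigma$
whose value at $(e,a)$ is the pullback of $\omega_e-a\circ T_e\pi$ by the
projection $P_\sigma\to E$. This form is $G_\mu$-equivariant, and it takes the
value $\xi$ on the generator of each $\xi\in\lag_\mu$. The sections of
$P_\sigma$ are the pairs $(s,a)$ with $\Phi(s,a)=\sigma$, and they satisfy
\begin{equation}\label{eq:horizontal}
(s,a)^*\omega^\sigma=s^*\omega-a .
\end{equation}

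\begin{definition}\label{def:flat}
The section $\sigma$ satisfies the \emph{flat condition} if $\omega^\sigma$ is a
flat principal connection on $P_\sigma$, that is, if it takes values in
$\lag_\mu$ and has zero curvature.
\end{definition}

\begin{remark}\label{rem:flat}
The assignment $(e,a)\mapsto z$ given by~\eqref{eq:z} identifies $P_\sigma$ with
the $G_\mu$-bundle $Z^*(J^1\pi)$ of~\cite[\S4.2]{CG}. It identifies
$\omega^\sigma$ with the form $\omega^Z$ used there, which is $\omega$ composed
with the contact form of $J^1\pi$. In~\cite{CG} this form is written as
$\lag$-valued and is required to be a flat connection. We have made explicit
that a connection on a $G_\mu$-bundle takes values in $\lag_\mu$.
Section~\ref{sec:ex} shows that this part of the condition cannot be omitted.
\end{remark}

We use one standard fact: a flat principal connection over a simply connected
manifold admits a global horizontal section~\cite[Ch.~II, Cor.~9.2]{KN}. The
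``if'' part of the next statement is Theorem~4 of~\cite{CG}.

\begin{theorem}[Reconstruction]\label{thm:reconstruction}
Let $M$ be simply connected. A solution $\sigma$ of the reduced LFT is the
reduction of a solution of $(\pi,L\eta)$ with momentum $\mu$ if and only if it
satisfies the flat condition.
\end{theorem}

\begin{proof}
If the flat condition holds, take a horizontal section $(s,a)$ of $P_\sigma$.
By~\eqref{eq:horizontal} we have $a=s^*\omega$, so $\sigma=s^{\red}$, and
Theorem~\ref{thm:reduction} shows that $s$ is a solution with momentum $\mu$.

Conversely, if $\sigma=s^{\red}$, then $(s,s^*\omega)$ is a section of
$P_\sigma$ which pulls $\omega^\sigma$ back to zero. This property, equivariance
and the values on the generators determine $\omega^\sigma$. It is therefore the
canonical flat connection of the trivialization $P_\sigma\simeq M\times G_\mu$
defined by that section.
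\end{proof}

For an arbitrary connected base the same proof applies, provided that trivial
holonomy is added to the flat condition.

\section{An example related to the principal chiral model}\label{sec:ex}

Let $M=\R^2$ with $\eta=dx^1\wedge dx^2$, and let $G=SO(3)$ act on $E=M\times G$
by left multiplication. We identify $\lag^*$ with $\lag$ through an invariant
inner product, and take an orthonormal basis with $[e_1,e_2]=e_3$ and its cyclic
permutations. Consider
\[
L=\tfrac12\sum_i|\partial_ig\,g^{-1}|^2,\qquad \omega=dg\,g^{-1},\qquad
\mu=\mu^i\eta_i\quad\text{with}\quad\partial_i\mu^i=0 .
\]
In terms of $a_i=\partial_ig\,g^{-1}+A_i$, the gauged density~\eqref{eq:gauged}
is
\[
\Big(\tfrac12\sum_i|a_i|^2-(a_i-\partial_ig\,g^{-1})\cdot\mu^i\Big)\eta .
\]
For $\delta g=\xi g$ one has
$\delta(\partial_ig\,g^{-1})=\partial_i\xi+[\xi,\partial_ig\,g^{-1}]$. By
Proposition~\ref{prop:gauged}, the section $\Phi(g,a)$ solves the reduced LFT if
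and only if
\[
a_i=\mu^i,\qquad [\partial_ig\,g^{-1},\mu^i]=0
\]
(the second equation is summed over $i$).

Now put $h=\exp(x^1e_1)\exp(x^2e_2)$ and $\mu^i=h^{-1}\partial_ih$, that is,
\[
\mu^1=\cos(x^2)\,e_1+\sin(x^2)\,e_3,\qquad \mu^2=e_2 .
\]
The form $\mu$ is closed. Its components span $\lag$ as $x$ varies, so $G_\mu$
is trivial and $\Phi$ is bijective. The constant field $g=1$ and the form
$a=h^{-1}dh$ give a solution $\sigma$ of the reduced LFT. On $P_\sigma\simeq M$
we have $\omega^\sigma=-h^{-1}dh$, which satisfies the zero-curvature equation
$d\omega^\sigma=\omega^\sigma\wedge\omega^\sigma$. Nevertheless $\sigma$ is not
the reduction of any section, because its only lift to $\widehat Y$ has
$dg\,g^{-1}=0\neq a$. The flat condition fails here only because
$\omega^\sigma$ does not take values in $\lag_\mu=0$.

\end{document}
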